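\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\title{Greenberg approximation and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

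\begin{document}

\begin{abstract}
We prove that the Artin--Greenberg function of a log canonical complete
intersection singularity is bounded by a linear function that depends only on
the dimension. The bound follows from a version of Hensel's lemma in which
smoothness is replaced by log canonicity. It holds in residue characteristic
zero, and in residue characteristic large with respect to the dimension. No
weaker lower bound for the log canonical threshold gives such uniformity in all
dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A jet on an algebraic variety $X$ is a solution of its equations modulo a power
of $t$, and an arc is an exact solution in power series. At a smooth point every
jet extends to an arc, by Hensel's lemma. At a singular point this is false, and
the substitute is a theorem of M.~Greenberg (\cite{Gr}): a jet of order $i$
extends to an arc as soon as it extends to a jet of sufficiently high order.

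This paper concerns how high that order has to be. We show that for a large
class of singularities, which contains all rational hypersurface singularities,
there is a bound that is independent of the equations.

\bigskip
\noindent{\bf The Artin--Greenberg function}
\medskip

Let $X$ be a scheme of finite type over an algebraically closed field $k$, and
let $\xi$ be a closed point. Denote by $\beta_{X,\xi}(i)$ the least integer
$m\geq i$ such that every $m$-jet of $X$ centered at $\xi$ agrees, modulo
$t^{i+1}$, with an arc of $X$. This is the \emph{Artin--Greenberg function} of
the germ. Greenberg proved that
$$\beta_{X,\xi}(i)\leq ai+b$$
for some constants $a,b$ that depend on $X$.

Computing or bounding this function is a long-standing problem; see the survey
\cite{Ro}. M.~Artin showed that there is a bound in terms of the number of
variables and the degrees of the equations (\cite{Ar}, see also \cite{BDLD}).
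Bounds in terms of invariants of the singularity go back to
M.~Lejeune-Jalabert (\cite{LJ}) and M.~Hickel (\cite{Hi93}), and the function of
a plane branch is computed in \cite{Hi04}. For an isolated hypersurface
singularity, Hickel's bound is linear, with slope one plus the {\L}ojasiewicz
exponent of the Jacobian ideal.

None of these bounds is uniform in a given dimension. The degree and the
{\L}ojasiewicz exponent are already unbounded on rational double points. In
general the function itself is unbounded, even when both the dimension and the
multiplicity are fixed (Example \ref{ex:sharp}). Thus one may ask which
condition on the singularities makes Greenberg's theorem uniform.

\bigskip
\noindent{\bf Log canonical complete intersections}
\medskip

A complete intersection $X$ of codimension $c$ in a smooth variety will be
called \emph{log canonical} if the log canonical threshold of its ideal is $c$,
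the largest possible value. For normal $X$ in characteristic zero this is the
usual notion, by inversion of adjunction. We do not ask that $X$ be normal, nor
that its singularities be isolated.

By the work of M.~Musta\c{t}\u{a} (\cite{Mu}), log canonicity is a condition on
the dimensions of the jet schemes. Here we show that it also controls which jets
extend to arcs.

\bigskip
\noindent{\bf Results}
\medskip

\noindent{\bf Theorem \ref{thm:germs}.}
{\em For every $d\geq 1$ there are integers $C_d$ and $p_d$ with the following
property. Let $k$ be an algebraically closed field of characteristic zero or
greater than $p_d$, and let $(X,\xi)$ be a log canonical complete intersection
germ of dimension $d$ over $k$. Then
$$\beta_{X,\xi}(i)< C_d\,(i+1)\qquad\text{for all } i\geq 0 .$$}

We deduce this from a lifting theorem over a complete discrete valuation ring
$R$, with uniformizer $t$ and valuation $v$. Mixed characteristic and arbitrary
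ramification are allowed. Hensel's lemma compares the error of an approximate
solution with the order of the Jacobian, which measures the distance to the
singular equations. In Definition \ref{def:defect} we introduce numbers
$\delta_m$ that measure instead the distance to the equations that are not log
canonical. They vanish when the reduction modulo $t$ is log canonical.

\medskip
\noindent{\bf Theorem \ref{thm:hensel}.}
{\em Let $1\leq c<n$. There are integers $C$ and $p_0$, computable from $n$ and
$c$, with the following property. Suppose that the residue field of $R$ is
algebraically closed, of characteristic zero or greater than $p_0$. Let
$f\in R[[x_1,\ldots,x_n]]^c$, let $\gamma\in (tR)^n$, and set
$\delta=\delta_C(f(\gamma+x))$. If $v(f(\gamma))\geq C(\delta+1)$, then there is
$\bar\gamma\in (tR)^n$ such that
$$f(\bar\gamma)=0\quad\text{and}\quad
v(\bar\gamma-\gamma)\geq \frac{v(f(\gamma))}{C}.$$}

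It follows that, when only the generic fiber is log canonical, the slope in
Greenberg's theorem is still bounded independently of the degree (Corollary
\ref{cor:slope}). It also follows that flat morphisms whose fibers are log
canonical local complete intersections are open on $\C((t))$-points (Corollary
\ref{cor:open}).

The hypothesis on the threshold cannot be relaxed:

\medskip
\noindent{\bf Corollary \ref{cor:iff}.}
{\em Let $0<\lambda\leq 1$. The Artin--Greenberg functions of the complex
hypersurface germs with log canonical threshold at least $\lambda$ admit, in
every dimension, a common upper bound if and only if $\lambda=1$.}
\medskip

We do not obtain a closed formula for $C_d$. It is computable, and it grows at
least exponentially with $d$ (Example \ref{ex:exp}). We prove nothing in small
characteristic, or for singularities that are not complete intersections.

\bigskip
\noindent{\bf On the method}
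\medskip

A sequence of counterexamples has a limit, which is a deformation of a log
canonical germ over a field $K$ elementarily equivalent to $\C((t))$. On the
total space of a one-parameter deformation we find, after a base change, a
rationally connected divisor of multiplicity one. It has $K$-points by the
theorem of Graber, Harris and Starr, and these give the required solutions. To
remove the dependence on the degree, we choose the divisor so that the order of
the solutions is bounded below in terms of a fixed finite jet of the
deformation.

Several of these ingredients come from earlier work. Ultraproducts were
introduced in approximation theory in \cite{BDLD}, and L.~Moret-Bailly combined
them with coarsenings of the valuation in \cite{MB}. Limits of power series and
the $\fm$-adic stability of thresholds come from \cite{dFM}, \cite{Ko08} and
\cite{dFEM}. The use of connectedness and rational connectedness to find
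rational points in degenerations is due to J.~Koll\'ar (\cite{Ko07}) and to
A.~Hogadi and C.~Xu (\cite{HX}). For its combination with the model theory of
valued fields see \cite{DK} and \cite{Ka}.

\bigskip
\noindent{\bf On the organization of the paper}
\medskip

Section \ref{sec:jets} collects the facts about jets and log discrepancies that
we need. Section \ref{sec:fields} deals with valued fields and rational points.
The geometric part of the argument is in Section \ref{sec:puiseux}, and the
passage to the limit is in Section \ref{sec:hensel}. Section \ref{sec:bounds}
contains the applications, and Section \ref{sec:examples} the examples.

\section{Jets and log discrepancies}\label{sec:jets}

Throughout the paper $1\leq c<n$, $x=(x_1,\ldots,x_n)$, and $\fm$ is the ideal
generated by the $x_j$. The order of a tuple is the minimum of the orders of its
entries.

\bigskip
\noindent{\bf Log canonical pairs}
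\medskip

Let $Y$ be a normal Gorenstein variety. For a prime divisor $E$ over $Y$ we
write $A_Y(E)$ for its log discrepancy. A \emph{$\Q$-ideal} is a formal product
$\fd=\prod\fa_j^{\lambda_j}$ of non-zero ideals with rational exponents
$\lambda_j\geq 0$. Set
$$a(E;Y,\fd)=A_Y(E)-\sum_j\lambda_j\ord_E(\fa_j).$$
The pair $(Y,\fd)$ is \emph{log canonical} if all these numbers are
non-negative, and then the divisors with $a(E;Y,\fd)=0$ are its \emph{log
canonical places}. The variety $Y$ is \emph{klt} if $A_Y(E)>0$ for all $E$. Over
a field that is not algebraically closed, these notions refer to the algebraic
closure. Our general reference is \cite{KM}.

We will use the following two theorems, both in characteristic zero. The first
is inversion of adjunction.

\begin{Thm}[{\cite[Theorem 8.1]{EM}}]\label{thm:ioa}
Let $W$ be a smooth variety, and let $Y\subset W$ be a normal local complete
intersection of codimension $e$ and of dimension at least two, with ideal $\fa$.
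Let $\fd$ be a $\Q$-ideal on $W$ none of whose factors vanishes identically on
$Y$, and let $o\in Y$ be a closed point. Then $(W,\fa^e\fd)$ is log canonical
near $o$ if and only if $(Y,\fd\cO_Y)$ is log canonical near $o$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.4]{dFEM}}]\label{thm:adic}
Let $\fa$ be an ideal on $\A^n$ whose log canonical threshold is computed by a
divisor $E$ centered at the origin. If $\fa'+\fm^r=\fa+\fm^r$ for some
$r>\ord_E(\fa)$, then the log canonical threshold of $\fa'$ at the origin equals
$\lct(\fa)$.
\end{Thm}

\bigskip
\noindent{\bf Log canonical equations}
\medskip

\begin{Def}
Let $k$ be a field, and let $h\in k[[x]]^c$ with $h(0)=0$. We say that $h$ is
\emph{log canonical} if $A_{\A^n}(E)\geq c\cdot\ord_E(h)$ for every divisor $E$
over $\A^n_{\bar k}$ centered at the origin.
\end{Def}

For $m\geq1$ let $J_m(h)\subset\A^{nm}$ be the scheme of those
$x\in(uk[u]/u^{m+1})^n$ such that $h(x)\equiv 0 \bmod u^{m+1}$. It depends only
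on the terms of $h$ of degree at most $m$.

\begin{Lemma}\label{lem:jets}
The tuple $h$ is log canonical if and only if $\dim J_m(h)\leq (m+1)(n-c)$ for
all $m\geq 1$.
\end{Lemma}

\begin{proof}
By definition, $h$ is log canonical if and only if $\lct((h)+\fm^l)\geq c$ for
all $l$. For an ideal $\fa$ on $\A^n$ one has
$$\lct(\fa)=n-\sup_{m\geq0}\frac{\dim V(\fa)_m}{m+1},$$
where $V(\fa)_m$ is the scheme of $m$-jets. This is proved in \cite{Mu}, and in
\cite{Zhu} in positive characteristic. The set of $m$-jets of $V((h)+\fm^l)$ is
contained in $J_m(h)$, with equality if $l>m$. The lemma follows.
\end{proof}

A complete intersection germ is \emph{log canonical} if it is smooth, or if its
complete local ring is $k[[x]]/(h)$ for a log canonical regular sequence $h$. By
Lemma \ref{lem:jets} this does not depend on the presentation.

\begin{Rem}\label{rem:emb}
A log canonical complete intersection germ of dimension $d$ has embedding
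dimension at most $2d$. Indeed, in a minimal presentation $J_1(h)=\A^n$, and
Lemma \ref{lem:jets} gives $n\leq 2d$.
\end{Rem}

Let $P_m$ be the affine space over $\Z$ of $c$-tuples of polynomials of degree
at most $m$ without constant term, and set
$$N_m=\{h\in P_m:\ \dim J_j(h)>(j+1)(n-c)\text{ for some }1\leq j\leq m\}.$$
Rescaling $u$ contracts $J_j(h)$ to the zero jet. So the dimension of $J_j(h)$
is its local dimension at that point, which is upper semi-continuous in $h$.
Hence $N_m$ is closed. Let $D_m$ be its radical ideal in the coordinate ring of
$P_m$.

\begin{Def}\label{def:defect}
Let $R$ be a valuation ring with valuation $v$, and let $g\in R[[x]]^c$. The
terms of $g$ of degrees $1,\ldots,m$ define a point of $P_m(R)$. We denote by
$\delta_m(g)$ the minimum of the valuations of the elements of $D_m$ at this
point. It can be computed on any finite set of generators of $D_m$.
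\end{Def}

\begin{Rem}\label{rem:defect}
The following properties follow from the definition and Lemma \ref{lem:jets}.
\begin{enumerate}
\item[(i)] If $m\leq m'$ then $\delta_m(g)\leq\delta_{m'}(g)$, because $N_{m'}$
contains the preimage of $N_m$.
\item[(ii)] All the $\delta_m(g)$ are zero if and only if the reduction of
$g-g(0)$ is log canonical over the residue field.
\item[(iii)] All the $\delta_m(g)$ are finite if and only if $g-g(0)$ is log
canonical over the field of fractions.
\item[(iv)] If all the coefficients of $g'-g$ have valuation greater than
$\delta_m(g)$, then $\delta_m(g')=\delta_m(g)$.
\end{enumerate}
\end{Rem}

The next lemma singles out the finite jet of $h$ that will control our
estimates.

\begin{Lemma}\label{lem:r}
Let $k$ be an algebraically closed field of characteristic zero, and let
$h\in k[[x]]^c$ be log canonical. There are a rational number $\lambda\geq0$, a
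divisor $U$ over $\A^n$ centered at the origin, and an integer $r>\ord_U(h)$,
such that:
\begin{enumerate}
\item[(i)] $A_{\A^n}(U)=c\cdot\ord_U(h)+\lambda\ord_U(\fm)$;
\item[(ii)] for every $h'\in k[x]^c$ with $h'\equiv h \bmod \fm^r$, the pair
$(\A^n,(h')^c\fm^\lambda)$ is log canonical near the origin.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the theory of thresholds in $k[[x]]$ from \cite[\S2]{dFM}. Log
resolutions exist, $\lct(\fa)=\lim_l\lct(\fa+\fm^l)$, and the divisors centered
at the closed point are the divisors over $\A^n$ centered at the origin, with
the same log discrepancies. In particular $\lct((h))\geq c$.

Take a log resolution of $(h)\cdot\fm$. Let $\lambda$ be the minimum of
$(A(E)-c\ord_E(h))/\ord_E(\fm)$ over the divisors $E$ on it that lie over the
closed point, and let $U$ attain the minimum. This gives (i).

Write $\lambda=a/q$ with integers $a\geq 0$ and $q\geq1$, and set
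$\fa=(h)^{qc}\fm^a$. Then $\lct(\fa)=1/q$, and $U$ computes it. Choose
$r>\ord_U(\fa)$. The ideal $\fa+\fm^r$ contains $\fa$ and has the same order
along $U$. So it also has threshold $1/q$, computed by $U$. Being
$\fm$-primary, it can be regarded as an ideal on $\A^n$. For $h'$ as in (ii) we
have $(h')^{qc}\fm^a+\fm^r=\fa+\fm^r$, and Theorem \ref{thm:adic} applies.
\end{proof}

\section{Valued fields and rational points}\label{sec:fields}

We use the Ax--Kochen--Ershov principle in the following form (see \cite{vdD}).

\begin{Thm}\label{thm:ake}
Consider henselian valued fields of residue characteristic zero.
\begin{enumerate}
\item[(i)] Two such fields are elementarily equivalent if their residue fields
are elementarily equivalent and so are their value groups.
\item[(ii)] An extension of such fields is elementary if the extensions of
residue fields and of value groups are elementary.
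\end{enumerate}
\end{Thm}

Let $\mathcal T$ be the theory of henselian valued fields whose residue field is
algebraically closed of characteristic zero and whose value group is a
$\Z$-group, i.e., is elementarily equivalent to $\Z$. It has a recursive set of
axioms. By Theorem \ref{thm:ake} it is the complete theory of $\C((t))$.

\begin{Lemma}\label{lem:rc}
Let $K$ be a model of $\mathcal T$, and let $S$ be a smooth projective
geometrically rationally connected variety over $K$. Then $S(K)$ is Zariski
dense in $S$.
\end{Lemma}

\begin{proof}
Over $\C((t))$ every such variety has a rational point. This is a consequence of
\cite{GHS}; see \cite[Th\'eor\`eme 7.5]{CT}. By spreading out and
\cite[IV.3.11]{Ko96}, $S$ is the fiber over a $K$-point of a smooth projective
morphism $\mathcal S\to B$ of $\Q$-varieties with rationally connected geometric
fibers. The surjectivity of $\mathcal S(K)\to B(K)$ is a first order property of
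$K$, and it holds for $\C((t))$. Therefore $S(K)\neq\emptyset$. Density follows
from the implicit function theorem over the henselian field $K$.
\end{proof}

\begin{Lemma}\label{lem:place}
Let $K$ be a model of $\mathcal T$. Let $Y$ be a geometrically integral affine
Gorenstein klt variety over $K$ of dimension at least two, and let $o\in Y(K)$.
Let $\fd$ be a $\Q$-ideal on $Y$ such that $(Y,\fd)$ is log canonical. Suppose
that the set of log canonical places over $\bar K$ is finite and non-empty, and
that all of them have center $o$.

Then there is only one log canonical place. On any projective log resolution of
$(Y,\fd)$ defined over $K$, it is a smooth geometrically irreducible divisor $S$
defined over $K$, and $S(K)$ is Zariski dense in $S$.
\end{Lemma}

\begin{proof}
Let $S$ be the union of the divisors of log discrepancy zero on the resolution.
It is non-empty, it is defined over $K$, and it lies over $o$. No two components
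of $S_{\bar K}$ meet, since otherwise repeated blow ups of intersections would
give infinitely many log canonical places. Hence the log canonical places are
exactly the components of $S_{\bar K}$.

Over $\bar K$ we may replace $\fd$ by a $\Q$-Cartier divisor, using general
members of its factors with small coefficients. By the connectedness theorem
\cite[Theorem 5.48]{KM}, $S_{\bar K}$ is connected. So it is irreducible.

A unique log canonical place centered at a closed point of a klt variety is a
Koll\'ar component. That is, it is the exceptional divisor of a plt blow up, and
on that model it carries a klt log Fano pair (see \cite[Lemma 1]{Xu} and its
proof, which rests on \cite{BCHM}). Such a variety is rationally connected by
\cite{Zh}, and then so is its smooth model $S_{\bar K}$. Now apply Lemma
\ref{lem:rc}.
\end{proof}

\section{Deformations of a log canonical germ}\label{sec:puiseux}

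Let $K$ be a model of $\mathcal T$, and let $\mathcal P=\bigcup_e K((s^{1/e}))$
be the field of Puiseux series over $K$. We give $\mathcal P$ the $s$-adic
valuation $w$, which is trivial on $K$, and we denote its valuation ring by
$\mathcal P^\circ$. The point of the next statement is that $r$ does not depend
on the degree of $G$.

\begin{Thm}\label{thm:puiseux}
Let $h\in K[[x]]^c$ be log canonical. There is an integer $r\geq 1$ with the
following property. Let $\eta>0$ be rational, and let
$G\in\mathcal P^\circ[x]^c$ be such that the coefficients of $G-h$ in degrees
less than $r$ have valuation at least $\eta$. Then for every $N$ there is
$y\in(\mathcal P^\circ)^n$ with
$$w(y)\geq \eta/r\quad\text{and}\quad w(G(y))\geq N.$$
\end{Thm}

\begin{proof}
Take $\lambda$, $U$ and $r$ from Lemma \ref{lem:r}, applied over $\bar K$.

\medskip
\noindent{\em Step 1: the total space.}
After replacing $s$ by a root and rescaling $w$, we may assume that $G$ has
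coefficients in $K[[s]]$, and that $N>\eta$ are integers. We are free to change
$G$ modulo $s^N$, so we may assume that $G\in K[s,x]^c$.

The critical values of $G:\A^n_{K(s)}\to\A^c_{K(s)}$ lie in a proper closed
subset, and $s^NK^c$ is Zariski dense in $\A^c_{K(s)}$. Thus, after adding to
$G$ a suitable element of $s^NK^c$, we may also assume that $0$ is not a
critical value and that $G(s,0)\neq0$. Let
$$Y=V(G)\subset W=\A^1_K\times\A^n_K,$$
let $Y_0$ be the fiber of $Y$ over $s=0$, and let $o\in Y_0$ be the origin. Let
$\fb$ denote the ideal generated by $x_1,\ldots,x_n$, on $W$ or on $Y$.

Since $G(0,x)\equiv h\bmod\fm^r$, the pair $(\A^n,(G(0,x))^c\fm^\lambda)$ is log
canonical near the origin. In particular the components of $Y_0$ through $o$
have codimension at least $c$ in $\A^n$, hence exactly $c$. Moreover $Y_0$ is
reduced at their generic points. Otherwise its ideal would be contained there in
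$(z_1,\ldots,z_{c-1},z_c^2)$, for some regular system of parameters, and this
ideal has threshold $c-\frac12$.

Replace $Y$ by a small affine neighborhood of $o$. Then $Y$ is a complete
intersection of dimension $n-c+1\geq2$, flat over $\A^1$. It is smooth outside
$Y_0$ and at the generic points of $Y_0$. So it is normal, and it is
geometrically integral since it has a rational point. As $G(s,0)\neq 0$, we may
also assume that $o$ is the only zero of $\fb$ on $Y$.

\medskip
\noindent{\em Step 2: two applications of inversion of adjunction.}
By Theorem \ref{thm:ioa} for the divisor $\{s=0\}$, the pair
$(W,(G)^c\,s\,\fb^\lambda)$ is log canonical near $o$. By the same theorem for
$Y$, and after shrinking $Y$,
\begin{equation}\label{eq:lc}
(Y,\,s\,\fb^\lambda)\ \text{ is log canonical.}
\end{equation}

Set $\nu=\ord_U(h)$, and consider the valuation on $W_{\bar K}$ given by
$$u\Big(\sum_j \phi_j(x)s^j\Big)=\min_j\{\eta\ord_U(\phi_j)+j\nu\}.$$
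It is a multiple of a divisorial valuation centered at $o$, and its log
discrepancy is $\eta A_{\A^n}(U)+\nu$. The entries of $G-h$ lie in
$\fb^r+(s^\eta)$, and $r>\nu$. Hence $u(G)\geq\eta\nu$. By Lemma
\ref{lem:r}(i), for small rational $\epsilon>0$ the log discrepancy of $u$ with
respect to $(G)^c\,s^{1-\epsilon\eta/r}\,\fb^{\lambda+\epsilon}$ is at most
$$\epsilon\eta\Big(\frac{\nu}{r}-\ord_U(\fm)\Big)<0 .$$
Therefore, by Theorem \ref{thm:ioa},
\begin{equation}\label{eq:notlc}
(Y,\,s^{1-\epsilon\eta/r}\,\fb^{\lambda+\epsilon})\ \text{ is not log canonical
for any small }\epsilon>0 .
\end{equation}

Let $\pi:Z\to Y$ be a log resolution of $s\fb$ over $K$, obtained by blowing up
centers that lie over $Y_0$. Let $E_i$ be the prime components over $K$ of the
divisor of $s$ on $Z$. They are smooth, and they include all the exceptional
divisors. Set
$$A_i=A_Y(E_i),\quad e_i=\ord_{E_i}(s)>0,\quad b_i=\ord_{E_i}(\fb),\quad
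a_i=A_i-e_i-\lambda b_i .$$
By (\ref{eq:lc}) all the $a_i$ are non-negative. Let $I=\{i: a_i=0\}$. By
(\ref{eq:notlc}), for every small $\epsilon>0$ some number
$a_i+\epsilon(\eta e_i/r-b_i)$ is negative. It follows that $I\neq\emptyset$ and
that
\begin{equation}\label{eq:ratio}
\max_{i\in I}\frac{b_i}{e_i}>\frac{\eta}{r}.
\end{equation}

\medskip
\noindent{\em Step 3: isolating one divisor.}
For $i\in I$ we have $b_i/A_i=b_i/(e_i+\lambda b_i)$, which is a strictly
increasing function of $b_i/e_i$. Choose $p_i\geq0$ such that $-\sum p_iE_i$ is
$\pi$-ample. The divisor $-\sum b_iE_i$ is $\pi$-nef. So, setting
$q_i=b_i+\kappa p_i$ for a rational $\kappa>0$, the divisor $-\sum q_iE_i$ is
$\pi$-ample.

If $\kappa$ is small, an index that maximizes $q_i/A_i$ on $I$ also maximizes
$b_i/A_i$ on $I$. Pick such an index, say $i=1$. Increase $q_1$ slightly, which
preserves ampleness, and then multiply all the $q_i$ by a common positive
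rational number. We obtain
$$q_1=A_1\quad\text{and}\quad q_i<A_i\ \text{ for } i\in I\setminus\{1\}.$$
By (\ref{eq:ratio}), $b_1/e_1>\eta/r$. In particular $b_1>0$, so $E_1$ has
center $o$.

For $L$ sufficiently divisible there is an ideal $\fc$ on $Y$ with
$\fc\cO_Z=\cO_Z(-L\sum q_iE_i)$. For a rational $0<\epsilon<1/e_1$ set
$$\fd=(s\,\fb^\lambda)^{1-\epsilon}\,\fc^{\epsilon/L}.$$
Then
$$a(E_i;Y,\fd)=(1-\epsilon)a_i+\epsilon(A_i-q_i).$$
This is zero for $i=1$, and it is positive for all $i\neq1$ if $\epsilon$ is
small. Fix such an $\epsilon$. The pair $(Y,\fd)$ is log canonical, and its log
canonical places are the finitely many components of $(E_1)_{\bar K}$.

\medskip
\noindent{\em Step 4: base change.}
Set $e=e_1$, and let $\rho:Y'\to Y$ be the finite cover given by $\sigma^e=s$.
The variety $Y'$ is a complete intersection, its fiber over $\sigma=0$ is $Y_0$,
and it is smooth outside that fiber. So it is normal. There is a single point
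$o'$ over $o$, and it is $K$-rational. Hence $Y'$ is geometrically integral.

We have $K_{Y'}=\rho^*K_Y+(e-1)\operatorname{div}(\sigma)$. Thus the crepant
pull back of $\fd$ is
$$\fd'=\sigma^{1-e\epsilon}\,\fb^{(1-\epsilon)\lambda}\,\fc^{\epsilon/L}.$$
The exponent of $\sigma$ is positive, by the choice of $\epsilon$. Under a
finite crepant morphism, log discrepancies are multiplied by ramification
indices (see the proof of \cite[Proposition 5.20]{KM}). So $(Y',\fd')$ is log
canonical, and its log canonical places are the finitely many divisors above the
components of $(E_1)_{\bar K}$. All of them have center $o'$. Since $\sigma$
vanishes along them, $Y'$ is klt.

By Lemma \ref{lem:place}, on a log resolution $Z'$ of $(Y',\fd')$ there is a
smooth divisor $S$ above $E_1$ whose $K$-points are dense. At the generic point
of $E_1$ the function $s$ is a unit times an $e$-th power. Hence $S$ is
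unramified over $E_1$, and
$$\ord_S(\sigma)=1,\qquad \ord_S(\fb)=b_1 .$$
Choose $z\in S(K)$ outside the other components of the divisor of $\sigma$ on
$Z'$. Then $\sigma$ is a local equation of $S$ at $z$, and it is part of a
regular system of parameters. Setting the other parameters equal to zero gives a
$K[\sigma]$-homomorphism $\cO_{Z',z}\to K[[\sigma]]$. Let $y$ be the image of
$x$. Then $y\in K[[s^{1/e}]]^n$, $G(y)=0$, and $w(y)\geq b_1/e>\eta/r$.
\end{proof}

\begin{Rem}
It would not be enough to find a $K$-point on $E_1$. That gives an arc with
parameter $\tau$ along which $s$ is a unit times $\tau^e$, and the unit need not
be an $e$-th power. The base change in Step 4 removes this obstruction. It is
possible because the exponent of $s$ in $\fd$ can be taken arbitrarily close to
$1$, that is, because the special fiber is log canonical.
\end{Rem}

\section{Hensel's lemma for log canonical equations}\label{sec:hensel}

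For an integer $C\geq1$ consider the following statement about a valued field
with valuation $v$, valuation ring $R$, and least positive value $1$.

\begin{quote}
$(\Sigma_C)$\ \ Let $g\in R[x]^c$ have degree at most $C$, with $g(0)\neq0$, and
set $M=v(g(0))$. If $M\geq C(\delta_C(g)+1)$, then there is $y\in R^n$ such that
$C\,v(y)\geq M$ and $v(g(y))>M$.
\end{quote}

This is a first order sentence in the language of valued fields. It will play
the role of one step of Newton's method.

\begin{Prop}\label{prop:step}
There is an integer $C$ such that $(\Sigma_C)$ holds in $\C((t))$.
\end{Prop}

\begin{proof}
Suppose not. For each $l\geq1$ let $g_l$ be a counterexample to $(\Sigma_l)$,
and set $M_l=v(g_l(0))$. Thus
\begin{equation}\label{eq:big}
M_l\geq l\,(\delta_l(g_l)+1).
\end{equation}
Let $F$ be the ultrapower of $\C((t))$ with respect to a non-principal
ultrafilter on the indices $l$. It has valuation ring ${}^*R$ and value group
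${}^*\Z$. Taking the class of the sequence of coefficients of each monomial, the
$g_l$ define a tuple $g\in{}^*R[[x]]^c$. The class $M$ of $(M_l)$ is $v(g(0))$.

\medskip
\noindent{\em A coarser valuation.}
Consider the convex subgroup
$$\Delta=\{a\in{}^*\Z:\ j|a|<M\text{ for every ordinary integer }j\geq1\}.$$
By (\ref{eq:big}) it contains $1$. So $\Delta$ is a $\Z$-group, and
$\Gamma={}^*\Z/\Delta$ is divisible. Also $\Gamma\neq0$, because
$M\notin\Delta$.

Let $w:F^\times\to\Gamma$ be the induced valuation, with valuation ring
$V\supset{}^*R$ and residue field $K$. Since $v$ is henselian, so are $w$ and
the valuation that $v$ induces on $K$. The latter has value group $\Delta$, and
its residue field is an ultrapower of $\C$. Hence $K$ is a model of
$\mathcal T$. As $V$ is henselian of residue characteristic zero, we can fix a
coefficient field $K\subset V$.

Let $h\in K[[x]]^c$ be the reduction of $g$. Then $h(0)=0$. For every ordinary
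integer $m$ we have $\delta_m(g)\in\Delta$, by (\ref{eq:big}) and Remark
\ref{rem:defect}(i). So some element of $D_m$ takes at $g$ a value that is a
unit of $V$. By Lemma \ref{lem:jets}, $h$ is log canonical. Let $r$ be the
integer given for $h$ by Theorem \ref{thm:puiseux}.

\medskip
\noindent{\em Transfer from Puiseux series.}
The element $s=t^{M!}$ of $F$ has $w(s)>0$, and it has a compatible system of
roots $t^{M!/e}$. So the henselization of $K(s^{1/e}:e\geq1)$ embeds both in
$(F,w)$ and in $\mathcal P$. The three fields have residue field $K$, and their
value groups are non-zero and divisible. By Theorem \ref{thm:ake}(ii) both
embeddings are elementary. Hence $(F,w)$ and $\mathcal P$ satisfy the same
sentences with parameters in $K$.

For polynomials $G$ of degree at most a given integer $D$, the conclusion of
Theorem \ref{thm:puiseux} is such a sentence, with $\eta$ and $N$ ranging over
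the value group. So it holds in $(F,w)$, for every $D$ and with the same $r$.

\medskip
\noindent{\em Conclusion.}
Among the coefficients of $g-h$ in degrees less than $r$, let $a$ be one of
least $w$-value. It is non-zero, because $g(0)\neq0$, and $\eta=w(a)$ is
positive. So $v(a)$ is greater than every element of $\Delta$, and there is an
ordinary integer $j\geq1$ with $j\,v(a)\geq M$.

Set $D=2rj$, and let $G$ be the truncation of $g$ in degree $D$. We obtain
$y\in V^n$ with $r\,w(y)\geq w(a)$ and $w(G(y))\geq w(t^{2M})$. These are
inequalities modulo $\Delta$, and they imply $2r\,v(y)\geq v(a)$ and
$v(G(y))>M$. In particular
$$D\,v(y)\geq M\quad\text{and}\quad y\in({}^*R)^n.$$

Let $(y_l)$ represent $y$. By {\L}o\'s's theorem there is some $l\geq D$ such
that $D\,v(y_l)\geq M_l$, and such that the truncation of $g_l$ in degree $D$
has valuation greater than $M_l$ at $y_l$. The remaining terms of $g_l(y_l)$
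have valuation at least $(D+1)v(y_l)>M_l$. Thus $l\,v(y_l)\geq M_l$ and
$v(g_l(y_l))>M_l$. This contradicts the choice of $g_l$.
\end{proof}

\begin{Thm}\label{thm:hensel}
Let $1\leq c<n$. There are integers $C$ and $p_0$, computable from $n$ and $c$,
with the following property. Let $R$ be a complete discrete valuation ring whose
residue field is algebraically closed, of characteristic zero or greater than
$p_0$. Let $f\in R[[x]]^c$, let $\gamma\in (tR)^n$, and set
$\delta=\delta_C(f(\gamma+x))$. If $v(f(\gamma))\geq C(\delta+1)$, then there is
$\bar\gamma\in (tR)^n$ such that
$$f(\bar\gamma)=0\quad\text{and}\quad
v(\bar\gamma-\gamma)\geq \frac{v(f(\gamma))}{C}.$$
\end{Thm}

\begin{proof}
By Proposition \ref{prop:step} and the completeness of $\mathcal T$, some
$(\Sigma_C)$ has a proof from the axioms of $\mathcal T$. We can find one by
enumerating proofs. It uses only finitely many of the axioms saying that the
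residue characteristic is not $p$, say for primes $p\leq p_0$. All the other
axioms hold in every complete discretely valued field with algebraically closed
residue field. Hence $(\Sigma_C)$ holds for every ring $R$ as in the statement.

We may assume that $M=v(f(\gamma))$ is finite. Apply $(\Sigma_C)$ to the
truncation of $f(\gamma+x)$ in degree $C$. We obtain $y$ with
$v(y)\geq M/C\geq\delta+1$. The terms of degree greater than $C$ have valuation
greater than $M$ at $y$. So $\gamma_1=\gamma+y$ satisfies $v(f(\gamma_1))>M$.

The coefficients of $f(\gamma_1+x)$ and of $f(\gamma+x)$ are congruent modulo
$t^{\delta+1}$. By Remark \ref{rem:defect}(iv), the value of $\delta$ does not
change, and we can repeat the construction. Either it stops at a zero of $f$, or
it yields a sequence $\gamma=\gamma_0,\gamma_1,\ldots$ with
$$v(f(\gamma_j))\geq M+j\quad\text{and}\quad
v(\gamma_{j+1}-\gamma_j)\geq\frac{M+j}{C}.$$
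In the second case we take for $\bar\gamma$ the limit of the sequence.
\end{proof}

\section{Uniform bounds for the Artin--Greenberg function}\label{sec:bounds}

For $d\geq1$, let $C_d$ and $p_d$ be the maxima of the constants $C$ and $p_0$
of Theorem \ref{thm:hensel} over the pairs $(n,c)=(d+c,c)$ with $1\leq c\leq d$.

\begin{Prop}\label{prop:flat}
Let $R$ be a complete discrete valuation ring whose residue field is
algebraically closed, of characteristic zero or greater than $p_d$. Let
$\mathcal X$ be a flat $R$-scheme of finite type, and let $\xi$ be a closed
point of the special fiber at which that fiber is a log canonical complete
intersection of dimension $d$. Then, for all $j\geq1$, every point of
$\mathcal X(R/t^{C_dj})$ centered at $\xi$ agrees modulo $t^j$ with a point of
$\mathcal X(R)$.
\end{Prop}

\begin{proof}
If the special fiber is smooth at $\xi$, this is Hensel's lemma. Otherwise, by
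Remark \ref{rem:emb} and flatness,
$$\widehat{\cO}_{\mathcal X,\xi}=R[[x_1,\ldots,x_{d+c}]]/(f_1,\ldots,f_c),$$
where $1\leq c\leq d$ and the reduction of $f$ modulo $t$ is log canonical. The
given point is represented by some $\gamma\in(tR)^{d+c}$ with
$v(f(\gamma))\geq C_dj$. Since $f(\gamma+x)\equiv f(x)\bmod t$, Remark
\ref{rem:defect}(ii) gives $\delta=0$. Now apply Theorem \ref{thm:hensel}.
\end{proof}

\begin{Thm}\label{thm:germs}
Let $k$ be an algebraically closed field of characteristic zero or greater than
$p_d$, and let $(X,\xi)$ be a log canonical complete intersection germ of
dimension $d$ over $k$. Then
$$\beta_{X,\xi}(i)< C_d\,(i+1)\qquad\text{for all } i\geq 0 .$$
\end{Thm}

\begin{proof}
Apply Proposition \ref{prop:flat} to $X\times_k\Spec k[[t]]$ with $j=i+1$. A
point modulo $t^{C_dj}$ is a jet of order $C_dj-1$.
\end{proof}

In particular, for these germs the set of $i$-jets that extend to arcs is
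determined by the Artinian ring $\cO_{X,\xi}/\fm_\xi^{C_d(i+1)}$.

When nothing is assumed about the special fiber, the same slope is valid from
some order on.

\begin{Cor}\label{cor:slope}
Let $C$ and $R$ be as in Theorem \ref{thm:hensel}. Let $f\in R[x]^c$ define,
over the field of fractions of $R$, a log canonical complete intersection of
codimension $c$. Then there is an integer $b$ such that, for all $j>b$, every
$\gamma\in R^n$ with $f(\gamma)\equiv0\bmod t^{Cj}$ is congruent modulo $t^j$ to
a zero of $f$.
\end{Cor}

\begin{proof}
Evaluating the elements of $D_C$ at the Taylor coefficients of $f$ at a variable
point gives an ideal $\mathfrak D\subset R[x]$. By Lemma \ref{lem:jets}, the
ideal $(f)+\mathfrak D$ has no zeros over the algebraic closure of the field of
fractions. So it contains $t^b$ for some $b\geq0$. If $v(f(\gamma))>b$, it
follows that $\delta_C(f(\gamma+x))\leq b$. Now apply Theorem \ref{thm:hensel}
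to $f(\gamma+x)$ at the origin.
\end{proof}

\begin{Cor}\label{cor:open}
Let $K=\C((t))$, and let $\varphi:X\to B$ be a flat morphism of $K$-schemes of
finite type. Suppose that the geometric fibers of $\varphi$ are log canonical
local complete intersections of positive dimension. Then $X(K)\to B(K)$ is open
for the $t$-adic topology.
\end{Cor}

\begin{proof}
In a Zariski neighborhood of a given $K$-point, $X$ is defined in $B\times\A^n$
by $c$ equations $f_b(x)$, where $n-c$ is the dimension of the fiber. We may
assume that $c\geq1$, that the point is $(b_0,0)$, and that $f_{b_0}$ has
coefficients in $\C[[t]]$. By Remark \ref{rem:defect}(iii) and (iv),
$\delta_C(f_b)$ is finite and constant for $b$ close to $b_0$. On the other
hand, $v(f_b(0))\to\infty$ as $b\to b_0$. By Theorem \ref{thm:hensel}, for $b$
close to $b_0$ the tuple $f_b$ has a zero of valuation at least $v(f_b(0))/C$.
These zeros tend to the origin as $b\to b_0$.
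\end{proof}

\section{On the hypotheses and the constants}\label{sec:examples}

The examples below rest on the fact that a sum of power series, not all zero,
cannot vanish if its non-zero terms have pairwise distinct orders. Thresholds
are computed with the formula
$$\lct(f(x)+g(y))=\min\{1,\ \lct(f)+\lct(g)\},$$
for functions of separate variables (\cite[Proposition 8.21]{Ko97}).

\begin{Ex}\label{ex:sharp}
Let $q,l\geq2$, and let $X\subset\A^{2q-1}_\C$ be the hypersurface defined by
$$f=\sum_{j=1}^{q-1}z_jx_j^q-u^{ql}.$$
Its multiplicity at the origin is $q+1$, and its threshold there is
$1-\frac1q+\frac1{ql}$. For $a\geq 0$ consider the arc $\gamma$ in the ambient
space given by
$$x_j=0,\qquad z_j=t^{qa+j},\qquad u=t^{qa+1}.$$
Then $f(\gamma)$ has order $ql(qa+1)$.

On an arc congruent to $\gamma$ modulo $t^{qa+q}$, the term $z_jx_j^q$ is zero
or has order congruent to $j$ modulo $q$. The term $u^{ql}$ is non-zero, and its
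order is divisible by $q$. So no such arc lies on $X$, and
$$\beta_{X,0}(qa+q-1)\geq ql(qa+1).$$
Fix $q$ and let $l$ grow. Then both $\beta_{X,0}(q-1)$ and the slope of
$\beta_{X,0}$ are unbounded, while the dimension and the multiplicity are
constant and the threshold stays above $1-\frac1q$.
\end{Ex}

\begin{Cor}\label{cor:iff}
Let $0<\lambda\leq 1$. The Artin--Greenberg functions of the complex
hypersurface germs with log canonical threshold at least $\lambda$ admit, in
every dimension, a common upper bound if and only if $\lambda=1$.
\end{Cor}

\begin{proof}
For $\lambda=1$ use Theorem \ref{thm:germs}. For $\lambda<1$ use Example
\ref{ex:sharp}, with $q$ such that $1-\frac1q\geq\lambda$.
\end{proof}

The next example shows that the constant $C_d$ grows at least exponentially.

\begin{Ex}\label{ex:exp}
Let $l\geq1$ and $a\geq2^l$, and let $X$ be the complex hypersurface of
dimension $d=2l+1$ defined by
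$$f=\sum_{j=1}^{l}z_jx_j^{2^j}+y^{2^l}-u^{2^la}.$$
It is log canonical, because $\sum_{j=1}^l2^{-j}+2^{-l}=1$. Let $\gamma$ be
given by $x_j=y=0$, $z_j=t^{2^{j-1}}$ and $u=t$. Then $f(\gamma)$ has order
$2^la$.

On an arc congruent to $\gamma$ modulo $t^{a+1}$, the series $y^{2^l}-u^{2^la}$
has order $2^la$. The term $z_jx_j^{2^j}$ is zero, or its order is an odd
multiple of $2^{j-1}$. So no such arc lies on $X$, and
$\beta_{X,0}(a)\geq2^la$. Letting $a$ grow we get
$$C_{2l+1}\geq2^l .$$
\end{Ex}

Finally, the hypothesis on the residue field cannot be dropped, even for
rational double points.

\begin{Ex}
Let $p$ be an odd prime, and let $\alpha\in\Z_p$ be a unit that is not a square.
For $l\geq2$ the equation
$$f=x^2+zy^2-\alpha z^{2l}$$
defines a flat scheme over $\Z_p$ whose special fiber has a singularity of type
$D_{2l+1}$. At $\gamma=(0,0,p)$ we have $v(f(\gamma))=2l$. If $v(z)=1$, then
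$x^2-\alpha z^{2l}$ is non-zero and has even valuation, whereas $zy^2$ is zero
or has odd valuation. So no zero of $f$ in $\Z_p^3$ is congruent to $\gamma$
modulo $p^2$, however large $l$ is.
\end{Ex}

\end{document}
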